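\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}\newcommand{\fl}{\mathfrak l}\newcommand{\fB}{\mathfrak B}
\newcommand{\fN}{\mathfrak N}\newcommand{\fM}{\mathfrak M}
\newcommand{\tf}{\breve f}\newcommand{\tg}{\breve g}\newcommand{\hh}{\breve h}
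\newcommand{\n}{\mathrm n}\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Pic}{\mathrm{Pic}}\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The exact constant in the elliptic Stark formula]{Stark points and the Hida--Rankin $p$-adic $L$-function: the exact constant at split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic Stark conjecture of Darmon, Lauder and Rotger evaluates, up to an algebraic constant, a $p$-adic iterated integral attached to an elliptic curve $E/\Q$ and two forms $g,h$ of weight one. For theta series of an imaginary quadratic field $K$ in which $p$ splits, it is known under the Heegner hypothesis. Casazza and Rotger gave the constant in closed form when $h$ is the Eisenstein series of $K$, $g$ comes from an unramified character, and the conductor of $E$ is the absolute discriminant of $K$. We determine the constant for all $E$ and $K$, all pairs of theta series of level prime to $p$, and all test vectors. There is no Heegner hypothesis, and $E$ may have any reduction at the odd split prime $p$. In the Eisenstein case the constant is the Birch and Swinnerton-Dyer quotient times explicit local factors.
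\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve with newform $f\in S_2(N_E)$, and let $g,h$ be newforms of weight one with the same character. The Artin representation $\varrho=\varrho_g^\vee\otimes\varrho_h$ is self-dual. When $L(E,\varrho,s)$ has a double zero at $s=1$, the $\varrho$-part of the Mordell--Weil group should have dimension two. The elliptic Stark conjecture \cite{DLR} then asserts that a certain $p$-adic iterated integral is an algebraic multiple of a $2\times2$ determinant of logarithms of points, divided by the logarithm of a Stark unit. (Our $g$ is dual to the form called $g$ in \cite{DLR}.) The conjecture does not specify the algebraic factor. This article computes it for theta series of an imaginary quadratic field in which $p$ splits.

Fix embeddings of $\bar\Q$ in $\C$ and $\C_p$. Let $K\subset\C$ be an imaginary quadratic field of discriminant $-D$, with class number $h_K$ and quadratic character $\chi_K$. Write $\cO_c$ for its order of conductor $c$, and put $w_c=|\cO_c^\times|$, $w_K=w_1$. Let $p=\wp\bar\wp$ be an odd split prime, where $\wp$ is induced by the embedding in $\C_p$. Finite order characters of $\hat K^\times/K^\times$ are viewed as Galois characters through the Artin map $t\mapsto\sigma_t$, which sends uniformisers to arithmetic Frobenius elements. We put $\psi'(t)=\psi(\bar t)$.

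Let $\psi_g,\psi_h$ be two such characters, unramified at $p$, with the same restriction to $\hat\Q^\times$. Let $g,h$ be their theta series, of levels $N_g,N_h$. Put
\[
\psi_1=\psi_g/\psi_h,\quad \psi_2=\psi_g/\psi_h',\quad \eta=\psi_g/\psi_g'=\psi_1\psi_2,\qquad \alpha=\psi_g(\bar\wp),\quad \beta=\psi_g(\wp).
\]
The first three are ring class characters, $\varrho=\mathrm{Ind}\,\psi_1\oplus\mathrm{Ind}\,\psi_2$, and $g$ is Eisenstein exactly when $\eta=1$. Let $L$ be the field of values of $\psi_g$ and $\psi_h$, or any larger number field stable under complex conjugation. For an $L$-valued ring class character $\psi$ set
\[
r(\psi)=\ord_{s=1}L(E/K,\psi,s),\qquad E(\psi)=\{P\in E(K^{\rm ab})\otimes L:\ \sigma P=\psi(\sigma)P\text{ for all }\sigma\}.
\]

Let $p^n$, $n\ge0$, be the exact power of $p$ dividing $N_E$. Let $N$ be a common multiple of $N_E/p^n$, $N_g$, $N_h$ that is prime to $p$. \emph{Test vectors} $\tf,\tg,\hh$ are $L$-linear combinations of the forms $f(d\tau)$, $g(d\tau)$, $h(d\tau)$ of levels $Np^n$, $N$, $N$ respectively. The test vectors for $g$ carry the positive definite Hermitian form
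\begin{equation}\label{herm}
[g_1,g_2]=\sum_{r\mid N^\infty}\overline{a_r(g_1)}\,a_r(g_2)\,r^{-k}\Big/\sum_{r\mid N^\infty}|a_r(g)|^2r^{-k},\qquad k=1.
\end{equation}
Put $g_\alpha=g(\tau)-\beta g(p\tau)$. Every $L$-linear functional on the span of the $g_\alpha(d\tau)$ has the form $\breve\gamma:g_\alpha(d\tau)\mapsto[\tg,g(d\tau)]$ for a unique $\tg$. Under their classicality hypotheses C--C$'$, Darmon, Lauder and Rotger define
\begin{equation}\label{iterated}
\int_{\breve\gamma}\tf\cdot\hh=\breve\gamma\bigl(e_{g_\alpha}e_{\ord}(d^{-1}\tf^{[p]}\cdot\hh)\bigr).
\end{equation}
Here $d=q\frac{d}{dq}$, $\tf^{[p]}$ is the $p$-depletion of $\tf$, and $e_{g_\alpha}$ projects to the generalised eigenspace of $g_\alpha$. This number is the value at $k=1$ of a meromorphic $p$-adic $L$-function $L_p(k)$, recalled in \S\ref{secHida}. We work with
\[
I_p(\tf,\tg,\hh):=L_p(1),
\]
which will be seen to be finite under the following condition alone.

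\begin{ass}\label{ass}
Either $g$ is Eisenstein or $\alpha\ne\beta$.
\end{ass}

Under the Heegner hypothesis, \cite[Theorem 3.3]{DLR} shows that \eqref{iterated} is an unspecified algebraic multiple of a product of logarithms of two Heegner points, divided by the logarithm of a unit. Casazza and Rotger \cite{CR1} treat the case $\psi_h=1$, with $D\ge7$ and $p\nmid N_E$. They locate the constant in an explicit number field for eigenvectors of all Hecke operators, and give it in closed form when $N_E=D$ and $\psi_g$ is unramified. Later work covers multiplicative reduction at $p$ \cite{CR2} and higher weight \cite{GG}, and factors the square of the triple product $p$-adic $L$-function in families \cite[Theorem 8.1]{BC}. Three questions remain. What is the constant in general, sign included? What happens without the Heegner hypothesis? How is the constant related to the conjecture of Birch and Swinnerton-Dyer?

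We first normalise the unit. Let $u_\wp$ generate $\wp^{h_K}$. Let $c$ be the conductor of $\eta$ and $h_c=|\Pic\,\cO_c|$. For an invertible $\cO_c$-ideal $\fa$ with $\fa^{h_c}=(a)$, the elliptic unit $u(\fa)=a^{-12/h_c}\Delta(\cO_c)/\Delta(\fa)\in\bar\Q^\times\otimes\Q$ depends only on the class of $\fa$. Put $u_\eta=\sum_{\fa\in\Pic\,\cO_c}u(\fa)\otimes\eta(\fa)$. With $\log_p p=0$, define
\[
\cK_p(\eta)=\begin{cases}(1-\frac1p)\log_pu_\wp&\text{if }\eta=1,\\[3pt]
\frac1{12}(1-\frac\beta\alpha)(1-\frac{\beta}{p\alpha})\log_pu_\eta&\text{if }\eta\neq1,\end{cases}
\]
\begin{equation}\label{ggp}
\langle g,g\rangle_p=\frac{2h_K\,\cK_p(\eta)}{w_Kw_c\,c\,D}\prod_{\ell\mid N_g}\frac{\ell-\chi_K(\ell)}{(\ell+1)\,(1-|a_\ell(g)|^2/\ell)\,L_\ell(\eta,1)} .
\end{equation}
Here $L_\ell$ denotes the product of the Euler factors above $\ell$. Assumption \ref{ass} is equivalent to $\langle g,g\rangle_p\ne0$. Write $\iota(M)=[\mathrm{SL}_2(\Z):\Gamma_0(M)]$. If $\psi_g$ is unramified, then $\langle g,g\rangle_p=2h_K\cK_p(\eta)/(w_K^2\iota(D))$.

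Let $\omega\ne0$ be an invariant differential on $E/\Q$, with $p$-adic logarithm $\log_\omega$ and period $\Omega_E=\int_{E(\C)}|\omega\wedge\bar\omega|$. Put
\[
\cE_p(X)=\begin{cases}1-a_p(f)X/p+X^2/p&\text{if }n=0,\\ 1-a_p(f)X/p&\text{if }n\ge1.\end{cases}
\]
For $M\,\|\,N_E$, let $\epsilon_M=\pm1$ be the Atkin--Lehner eigenvalue of $f$. Complex conjugation on both factors of $E(K^{\rm ab})\otimes L$ gives an antilinear involution $P\mapsto P^*$ of $E(\psi)$. Let $\hat h_K$ be the Hermitian extension of the N\'eron--Tate height over $K$, normalised as in \cite{CST}. The \emph{Birch and Swinnerton-Dyer quotient} of a non-zero $P\in E(\psi)$ is
\[
\fB(P)=\frac{\sqrt D\;L'(E/K,\psi,1)}{\Omega_E\;\hat h_K(P)} .
\]
For $\psi=1$, $r(1)=1$ and $P\in E(K)$, it is conjecturally the order of the Tate--Shafarevich group times the Tamagawa factors of $\omega$, divided by $[E(K):\Z P]^2$.

Our first theorem concerns the setting of \cite{CR1}, where $\hh$ is the Eisenstein series $E_{1,N}$ of \eqref{Eis}.

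\begin{theorem}\label{thmA}
Let $\psi_h=1$, so that $\psi=\psi_g$ is a ring class character. If $r(\psi)\ne1$, then $I_p(\tf,\tg,E_{1,N})=0$. If $r(\psi)=1$, let $P\in E(\psi)$ be a non-zero Heegner point coming from a Shimura curve (\S\ref{secShimura}). Then
\[
I_p(\tf,\tg,E_{1,N})=\epsilon_{p^n}\beta^n\,\cE_p(\beta)^2\cdot\frac{N\,\cR(\tf,\tg)}{D\,\iota(N)}\cdot\fB(P)\cdot\frac{\log_\omega(P)\log_\omega(P^*)}{\langle g,g\rangle_p},
\]
where
\[
\cR(\tf,\tg)=\prod_{\ell\mid N}L_\ell(E/K,\psi,1)^{-1}\sum_{r\mid N^\infty}\frac{a_r(\tf)\,\overline{a_r(\tg)}}{r}\in L .
\]
Moreover $\cR(f,g)\neq0$.
\end{theorem}

The right-hand side is unchanged when $P$ or $\omega$ is rescaled. The conductors of $E$, $K$ and $\psi$ may have arbitrary common factors. For general $h$, the answer involves a tensor $Z(\tf,\tg,\hh)$ of Heegner points. It is defined in \S\ref{secZ} by a finite computation with Hecke operators, in which $p$ plays no role.

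\begin{theorem}\label{thmB}
For all $\psi_g,\psi_h$ and all test vectors, with $g^\sharp=\iota(p^n)\alpha^n\tg(p^n\tau)$,
\[
I_p(\tf,\tg,\hh)=\cE_p(\psi_1(\wp))\,\cE_p(\psi_2(\wp))\cdot\frac{(\log_\omega\otimes\log_\omega)\,Z(\tf,g^\sharp,\hh)}{\langle g,g\rangle_p}.
\]
The tensor $Z$ lies in $E(\psi_1)\otimes_LE(\psi_2)$, and vanishes unless $r(\psi_1)=r(\psi_2)=1$.
\end{theorem}

Both formulas simplify under the Heegner hypothesis. Suppose that $\cO_K/\fN\simeq\Z/N_E\Z$, with $\fN$ chosen divisible by $\wp^n$. Let $\fM$ be the part of $\fN$ prime to $pD$, and $M$ its norm. Let $\mu$ be the number of primes dividing $(N_E,D)$. Choose $\phi_0:X_0(N_E)\to E$ with $\phi_0(\infty)=0$, and scale $\omega$ so that $\phi_0^*\omega=2\pi if\,d\tau$. For $\psi$ of conductor $c_\psi$ prime to $N_E$, put
\[
P_\psi=\sum_{\fa\in\Pic\,\cO_{c_\psi}}\psi(\fa)\,\phi_0(\C/\fa\to\C/\fN^{-1}\fa).
\]

\begin{corollary}\label{corC}
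Suppose also that $\psi_1$ has conductor prime to $N_E$, and that $a_\ell(f)\psi_1(\fl)=-1$ for every prime $\ell=\fl^2$ dividing $(N_E,D)$.
\begin{enumerate}
\item[(i)] If $\psi_h=1$ and $\psi=\psi_g$, then
\[
I_p(\tf,\tg,E_{1,N})=\frac{2^{2-\mu}\epsilon_M\psi(\bar\fM)}{c_\psi\,w_{c_\psi}^2}\cdot\frac{N\,\cR(\tf,\tg)}{D\,\iota(N)}\cdot\cE_p(\beta)^2\,\frac{\log_\omega^2(P_\psi)}{\langle g,g\rangle_p}.
\]
\item[(ii)] If $D$ is odd, $\psi_g$ and $\psi_h$ are unramified, and $\tg=\iota(M)\psi_g(\bar\fM)\,g(M\tau)$, then
\[
I_p(f,\tg,h)=\frac{2^{1-\mu}}{h_K}\,\cE_p(\psi_1(\wp))\,\cE_p(\psi_2(\wp))\,\frac{\log_\omega(P_{\psi_1})\log_\omega(P_{\psi_2})}{\cK_p(\eta)}.
\]
\end{enumerate}
\end{corollary}

The formula of \cite{CR1} is the case $N_E=D$, $\psi_h=1$ of either part, since $2^{\mu-1}$ is then the number of genera. If $D$ is prime and $\psi_g=1$, the coefficient of $\log_\omega^2(P_1)/\log_pu_\wp$ is $|E(\mathbb F_p)|^2/(p(p-1)h_K)$, as found numerically in \cite[Remark 3.4]{DLR}. We deduce (i) from Theorem \ref{thmA} and (ii) from Theorem \ref{thmB}, so this checks the constants in both.

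Theorem \ref{thmB} also proves the formula of the elliptic Stark conjecture for theta series at split primes, with no Heegner hypothesis and no extension of $L$.

\begin{corollary}\label{corD}
Let $(N_E,pN_gN_h)=1$ and $N=\mathrm{lcm}(N_E,N_g,N_h)$. Put $u=u_\wp$ if $\eta=1$ and $u=u_\eta$ otherwise. If $r(\psi_1)=r(\psi_2)=1$, then $E(\psi_i)=L\cdot P_i$ is a line for $i=1,2$, and there are test vectors of level $N$ over $L$ with
\[
I_p(\tf,\tg,\hh)=\log_\omega(P_1)\log_\omega(P_2)/\log_p(u).
\]
For every other pair of analytic ranks, $I_p$ vanishes identically.
\end{corollary}

\begin{remark}\label{rem}
(a) Assumption \ref{ass} is sharp. If it fails, $L_p$ has a pole at $k=1$ whenever the numerator in Theorem \ref{thmA} or \ref{thmB} is non-zero.

(b) Corollary \ref{corC} differs from the statement in \cite{CR1} in two details. The sign condition at $\ell\mid(N_E,D)$ is not imposed there; without it $P_\psi=0$, while $r(\psi)$ can still be odd. Also, our $\beta/\alpha$ is $\psi^2(\bar\wp)$ in their notation, whereas their formula has $\psi^{-2}(\bar\wp)$.

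(c) We prove nothing about primes that do not split in $K$.
\end{remark}

The proofs approach weight one through the weights $2m+1$, with $m$ tending to $0$ in $\hat\Z$. In this limit the $p$-adic periods and the interpolation factors disappear. What remains is a single limit formula for Taylor coefficients at a CM point. It is a form of the method of Katz \cite{Ka1}, Bertolini--Darmon--Prasanna \cite{BDP}, Mori \cite{Mo}, Brooks \cite{Br} and Liu--Zhang--Zhang \cite{LZZ}, and we prove it in the normalisation that we need. Theorem \ref{thmA} follows the plan of \cite{DLR,CR1}, but divides Waldspurger's formula by the Gross--Zagier formula, so that all local toric integrals cancel. Theorem \ref{thmB} uses a see-saw for Shimizu's lift in place of a comparison of interpolation formulas, and so extracts no square root. This see-saw goes back to Waldspurger. It is combined with differential operators in \cite{Hi2}, and applied to weight one forms and definite quaternion algebras in \cite{DHRV}.

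\section{Hecke characters, theta series and CM points}

We extend $\bar\Q\to\C_p$ to an isomorphism $\C\simeq\C_p$. \emph{All limits are $p$-adic, and are taken as the positive integer $m$ tends to $0$ in $\hat\Z$}, for instance along the factorials. Thus $p^m\to0$, and $x^m\to1$ for every $x\in\C_p$ with $|x|_p=1$.

The Petersson product is $\langle F,G\rangle=[\mathrm{PSL}_2(\Z):\bar\Gamma]^{-1}\int_{\Gamma\backslash\mathcal H}\bar FG\,(\mathrm{Im}\,\tau)^k\,d\mu$, where $d\mu$ is hyperbolic area. It does not depend on $\Gamma$. We write $\delta=\frac1{2\pi i}(\partial_\tau+\frac{k}{\tau-\bar\tau})$ for the Shimura--Maass operator in weight $k$.

\subsection{Theta series}\label{secTheta}
For $m$ divisible by $h_Kw_K$ and $\fa^{h_K}=(a)$, put $\nu_m(\fa)=a^{2m/h_K}$ and $\xi_m=\nu_m/\n^m$, where $\n$ is the norm. These are unramified Hecke characters, and we evaluate them on finite id\`eles through the associated ideals. Both tend to $1$ on ideals prime to $p$, and $\xi_m(\fl)=1$ if $\fl=\bar\fl$.

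The theta series $g_m$ of $\psi_g\nu_m$ is a newform of weight $2m+1$ and level $N_g$, cuspidal for $m>0$. Its roots at $p$ satisfy
\[
\alpha_m=\psi_g\nu_m(\bar\wp)\to\alpha,\qquad\beta_m=\psi_g\nu_m(\wp)\to0 .
\]
If $\tg=\sum b_d\,g(d\tau)$, put $\tg_m=\sum b_d\,g_m(d\tau)$.

Let $\ell\ne p$ and $\fl\mid\ell$. An Euler factor at $\ell$ of $g_m$, or an absolutely convergent local Rankin--Selberg sum or integral of $g_m$ against fixed data, is a fixed rational function of $\ell^m$ and $\xi_m(\fl)$. It is a Laurent polynomial in the first variable. By absolute convergence, it has no pole on the unit circle in the second. Both variables tend to $1$, so
\begin{equation}\label{cont}
\text{such a local factor tends to its value at $m=0$.}
\end{equation}

For a Schwartz function $\Phi$ on $\hat K$, $a\in\Q_{>0}$ and $t\in\hat K^\times$, put
\[
\theta_r(\Phi,a)=\sum_{x\in K}\Phi(x)\,x^{2r}q^{ax\bar x},\qquad t\cdot(\Phi,a)=\bigl(\Phi(t^{-1}\,\cdot),\,a/\n(t)\bigr).
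\]
For $\psi$ of finite order, let $\Phi_\psi$ have component $\bar\psi_v1_{\cO_v^\times}$ where $\psi$ ramifies and $1_{\cO_v}$ elsewhere. Writing integral ideals as $xt^{-1}$ gives
\begin{equation}\label{gm}
g_m(d\tau)=\frac1{w_K}\sum_{t\in\Pic\,\cO_K}\psi_g\nu_m(t)^{-1}\,\theta_m\bigl(t\cdot(\Phi_{\psi_g},d)\bigr).
\end{equation}

Let $\cS$ be the $K^\times$-coinvariants of the direct sum, over $a\in\Q_{>0}$, of copies of the Schwartz space. Put
\[
s_\psi(d)=\frac1{w_K}\sum_{t\in\Pic\,\cO_K}\psi(t)^{-1}\,t\cdot(\Phi_\psi,d)\in\cS\qquad(d\in\Q_{>0}).
\]
These elements span the $\psi$-eigenspace of $\hat K^\times$ on $\cS$. Indeed, a Schwartz function on which $\hat\cO_K^\times$ acts through $\psi$ is a linear combination of translates of $\Phi_\psi$.

\subsection{Shimura curves and Heegner points}\label{secShimura}
An indefinite quaternion algebra containing $K$ has the form $B=K+Kj$, with $jx=\bar xj$ and $j^2\in\Q_{>0}$. Put $|j|=\sqrt{j^2}$, and identify $x+yj$ with the matrix $\sm{x}{|j|y}{|j|\bar y}{\bar x}$. The group $B_+^\times$ of elements of positive norm then acts on the unit disc $\D$. For $b\in\hat B^\times$, let $\n(b)\in\Q_{>0}$ generate the ideal of its reduced norm.

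For a small open compact $U\subset\hat B^\times$, let $X_U/\Q$ be the Shimura curve with complex points $B_+^\times\backslash\D\times\hat B^\times/U$, completed by cusps if $B$ is split. Fix a maximal order $\cO_B$. The point $(z,b)$ classifies the torus $B_{\mathbb R}/(B\cap b\hat\cO_B)$ with its right $\cO_B$-action, the holomorphic linear forms in $v\in B_{\mathbb R}$ being the entries of $(1,-z)v$. The field $K$ acts on the surfaces at $z=0$ by left multiplication. Complex multiplication, and passage to the opposite complex structure, give
\begin{equation}\label{recip}
\sigma_s(0,t)=(0,s^{-1}t)\quad(s,t\in\hat K^\times),\qquad\overline{(z,b)}=(\bar z,jb).
\end{equation}

Let $\Pi=\varinjlim_U\mathrm{Hom}_\Q(\mathrm{Jac}\,X_U,E)\otimes\Q$. We view its elements as maps on $X_U$ by means of the Hodge class, and put $(b\phi)(z,b')=\phi(z,b'b)$. The map $\phi\mapsto\phi^*\omega$ identifies $\Pi_\C$ with the finite part of the Jacquet--Langlands transfer of $f$, or with $0$ if there is none \cite[\S3.2]{YZZ}. The degree is a positive definite quadratic form on $\Pi^U$; on $\Pi_\C^U$, $\deg$ denotes the associated Hermitian form.

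The Heegner points of a ring class character $\psi$ are
\[
P_\psi(\phi)=\int_{\hat K^\times/K^\times}\psi(t)\,\phi(0,t)\,dt\in E(\psi)\qquad(\phi\in\Pi_L),
\]
where $dt$ has mass one. We use the theorem of Tunnell and Saito and the Gross--Zagier formula \cite[\S\S1.3--1.4]{YZZ} in the following form. The map $P_\psi$ is non-zero exactly when $r(\psi)=1$ and $B$ is the algebra prescribed by the local root numbers of $L(E/K,\psi,s)$. Its image is then a line.

For $\gamma\in\mathrm{SU}(1,1)$ and $r\ge1$, pull back $\omega$ by $z\mapsto\phi(\gamma z,b)$, and let $\partial^r\phi(\gamma,b)$ be the $r$-th derivative at $0$ of a primitive. Let $\partial$ and $\bar\partial$ be the derivatives in $\varepsilon$ and $\bar\varepsilon$, at $0$, of right translation by $\sm1\varepsilon{\bar\varepsilon}1$. Then $\partial(\partial^r\phi)=\partial^{r+1}\phi$ and $\bar\partial(\partial^{r+1}\phi)=-r(r+1)\partial^r\phi$. Since $d\mu=2|dz\wedge d\bar z|/(1-|z|^2)^2$, integration by parts and \eqref{recip} give
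\begin{equation}\label{norms}
\int_{X_U}|\partial^r\phi|^2d\mu=r!\,(r-1)!\cdot2\Omega_E\deg\phi,\qquad
\overline{\partial^r\phi(\gamma,b)}=\partial^r\bar\phi(\bar\gamma,jb).
\end{equation}
Here $\bar\phi$ is obtained by conjugating the coefficients of $\phi\in\Pi_\C$.

\subsection{A $p$-adic limit formula}\label{secLimit}
Choose $j$ with $j^2$ a $p$-adic unit. Let $R_n=\cO_{K,p}+\bar\wp^{\,n}\cO_{K,p}\,j$, and take $\cO_{B,p}=R_0$. If $t_\wp$ is a uniformiser at $\wp$, then $R_n=R_0\cap t_\wp^{-n}R_0t_\wp^n$, an Eichler order of level $p^n$.

Let $\Omega\cO_K$ be the period lattice of a differential on an elliptic curve over $\bar\Q$, chosen to generate the invariant differentials of the good model over $\cO_{\C_p}$. Put $\varpi=2\pi/\Omega^2$.

\begin{proposition}\label{limit}
Let $\phi\in\Pi_\C$ be fixed by $R_n^\times$, and let $t\in\hat K^\times$ have $t_p=1$. Then
\[
\lim\varpi^m\,\partial^m\phi(1,t)=\log_\omega\bigl(\cE_p(\sigma_\wp)\,\phi(0,t)\bigr).
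\]
The same holds with $\phi$, $\omega$, $\log_\omega$, $\cE_p$ replaced by the modular unit $\cU=\Delta(\tau)/\Delta(p\tau)$ on $X_0(p)$, $dX/X$, $\log_p$, $1-X/p$.
\end{proposition}

\begin{proof}
We may assume that $\phi$ is a morphism $X_U\to E$, with $U=U^pR_n^\times$ and $U^p$ small. Let $A$ be the abelian surface at $Q=(0,t)$. The coordinates $x,y$ on $B$ give a prime-to-$p$ quasi-isogeny from $A$ to $(\C/\cO_K)^2$.

\emph{An algebraic parameter at $Q$.} Consider the rank two summand of the relative de Rham cohomology on which right multiplication by $K$ acts through $K\subset\C$. Over $\C$ it has the horizontal basis $x,\bar y$, and its Hodge line at $z$ is spanned by $x-|j|z\bar y$. By Legendre's relation, $e_1=\Omega x$ and $e_2=2\pi\bar y/(\Omega\sqrt D)$ are algebraic and form a basis of the $p$-integral structure of the fibre at $Q$. Extend them horizontally to the formal neighbourhood of $Q$. The Hodge line is then spanned by $e_1+se_2$, for a formal parameter $s$ defined over $\bar\Q$. Over $\C$,
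\[
s=-|j|\sqrt D\;z/\varpi .
\]
Over $\C_p$, the surface $A$ is the canonical lift of its ordinary reduction, and its level structure $A[\wp^n]$ is the canonical subgroup. The canonical subgroup embeds the residue disc of $A$, on the curve of level prime to $p$, into $X_U$. Let $T$ be the Serre--Tate coordinate on this disc, so that $T(Q)=1$. By \cite[Theorem 4.3.1]{Ka2}, our summand has an integral basis $e,e'$ on the disc such that $e$ spans the Hodge line, $e'$ spans the unit root line, $\nabla e'=0$ and $\nabla e=e'\,dT/T$. The unit root line at $Q$ is spanned by $e_2$, because $K$ acts on $e_2$ from the left through complex conjugation. Hence $s$ is a $p$-adic unit times $\log T$.

The Taylor coefficients of $\phi^*\omega$ in $s$ are algebraic, and may be computed in either field. With $F(T)=\log_\omega\phi(T)$ we obtain
\[
\varpi^m\partial^m\phi(1,t)=u^m\,(T\tfrac d{dT})^mF(1)
\]
for a fixed $p$-adic unit $u$.

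\emph{The limit.} A morphism from a disc to $E$ lands in a translate of the formal group of a semistable model. So $F$ is a single power series in $T-1$, convergent on the open disc. The series $TF'$ is bounded, because $\phi^*\omega$ is defined on the whole ordinary locus, which is quasi-compact. Thus $TF'=\int_{\Z_p}T^x\,d\lambda(x)$ for a bounded measure $\lambda$, and
\[
(T\tfrac d{dT})^mF(1)=\int_{\Z_p}x^{m-1}d\lambda\longrightarrow\int_{\Z_p^\times}x^{-1}d\lambda=F(1)-\frac1p\sum_{\zeta^p=1}F(\zeta).
\]
For the last equality, note that $\int_{\Z_p^\times}x^{-1}T^xd\lambda$ and $F(T)-\frac1p\sum_\zeta F(\zeta T)$ have the same derivative, and both sum to zero over $T\in\mu_p$.

\emph{The Euler factor.} The quotient of $Q$ by its canonical subgroup of level $p$ is $(0,t_\wp^{-1}t)=\sigma_\wp Q$. The points $T=\zeta$ are the $p$ points of the disc with this quotient. Up to the centre, which acts trivially on $\Pi$, they form the divisor $U_p(\sigma_\wp Q)$ if $n\ge1$, and $T_p(\sigma_\wp Q)-\sigma_\wp^2Q$ if $n=0$. As $\phi$ is new at $p$, the Hecke operator acts on it by $a_p(f)$. This proves the formula.

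The argument for $\cU$ is the same. Its last step uses $\prod_{i=0}^{p-1}\cU(\tau+i/p)=\pm\,\cU(p\tau)$.
\end{proof}

\subsection{Petersson norms and Katz's limit formula}
The next result is Katz's $p$-adic Kronecker limit formula \cite{Ka1}, in our normalisation.

\begin{proposition}\label{pet}
We have $\lim(4\pi\varpi)^{2m}\langle g_m,g_m\rangle=\langle g,g\rangle_p$. This is non-zero if and only if Assumption \ref{ass} holds.
\end{proposition}

\begin{proof}
Put $\eta_m=\eta\xi_m^2$. Away from $N_g$, the series $\sum|a_r(g_m)|^2r^{-s-2m}$ has the Euler factors of $\zeta(s)L(\chi_K,s)L(\eta_m,s)/\zeta(2s)$. By Rankin's formula, $\langle g_m,g_m\rangle$ is $\frac\pi3(2m)!\,(4\pi)^{-2m-1}$ times its residue at $s=1$. With the class number formula this gives
\begin{equation}\label{pet1}
(4\pi)^{2m}\langle g_m,g_m\rangle=\frac{h_K\,\kappa_m}{\pi w_K\sqrt D}\,(2m)!\,L(\eta_m,1).
\end{equation}
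Here $\kappa_m$ is the product over $\ell\mid N_g$ in \eqref{ggp}, with $\eta_m$ in place of $\eta$. By \eqref{cont}, $\kappa_m\to\kappa_0$.

Take $B=\mathrm{End}_\Q(K)$, with $j$ complex conjugation and $\cO_B=\mathrm{End}_\Z(\cO_c)$. For an invertible $\cO_c$-ideal $\fa$ prime to $pc$, the disc around $\fa$ parametrises the lattices $\fa_z=\{x-z\bar x:x\in\fa\}$. Let $A_r(\fa)$ be the $r$-th derivative of $\log\Delta(\fa_z)$ at $0$. By Kronecker's limit formula, $\log(\vol(\C/\fa_z)^{12}|\Delta(\fa_z)|^2)$ is, up to an additive constant, the constant term at $s=1$ of $-\frac{12}\pi\sum'_{x\in\fa}\vol(\C/\fa_z)^s|x-z\bar x|^{-2s}$. Differentiating in $z$ gives
\[
A_r(\fa)=-\frac{12}\pi\,r!\,\vol(\C/\fa)\sideset{}{'}\sum_{x\in\fa}(\bar x/x)^r|x|^{-2s}\Big|_{s=1}.
\]
Since $\vol(\C/\fa)=\frac12c\sqrt D\,\n(\fa)$ and $\eta$ is primitive,
\begin{equation}\label{pet2}
\sum_{\fa\in\Pic\,\cO_c}\eta_m(\fa)A_{2m}(\fa)=-\frac6\pi\,c\,w_c\sqrt D\,(2m)!\,L(\eta_m,1).
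\end{equation}

On this disc $\cU=p^{12}\Delta(\fa_z)/\Delta((\wp^{-1}\fa)_z)$. The $2m$-th derivative of $\log\cU$ is therefore $A_{2m}(\fa)-A_{2m}(\wp^{-1}\fa)$. Using it in place of $A_{2m}(\fa)$ multiplies \eqref{pet2} by $1-\beta_m/\alpha_m$, which tends to $1$. By Proposition \ref{limit}, $\varpi^{2m}$ times \eqref{pet2} tends to
\[
\Bigl(1-\frac{\eta(\wp)}p\Bigr)\sum_\fa\eta(\fa)\log_p\frac{\Delta(\fa)}{\Delta(\wp^{-1}\fa)}=-12\,\cK_p(\eta).
\]
Together with \eqref{pet1}, this gives the limit.

Clearly $\log_pu_\wp\ne0$. If $\eta\ne1$, then $\sum\eta(\fa)\log|u(\fa)|$ is a non-zero multiple of $L(\eta,1)$, so $u_\eta\neq0$. The $p$-adic logarithms of multiplicatively independent units are linearly independent over $\bar\Q$ \cite{Bru}. Hence $\log_pu_\eta\ne0$.
\end{proof}

\section{Classical and $p$-adic Rankin $L$-functions}

\subsection{The Hida--Rankin $p$-adic $L$-function}\label{secHida}
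We recall the construction of \cite[Chapters 7 and 10]{Hi1} and \cite[\S4.2]{DR}. The form $G_m=e_{\ord}(d^{m-1}\tf^{[p]}\cdot\hh)$ is an ordinary cusp form of weight $k=2m+1$ and level $Np$. Write its $g_m$-isotypic part as $\sum_dc_d(G_m)\,g_{m,\alpha}(d\tau)$, where $g_{m,\alpha}=g_m(\tau)-\beta_mg_m(p\tau)$. Put
\[
L_p(2m+1)=\sum_dc_d(G_m)\,\frac{\langle\tg_m,g_m(d\tau)\rangle}{\langle g_m,g_m\rangle}.
\]
By Rankin's formula, the last quotient is given by \eqref{herm} for $g_m$ in weight $k$. As in \eqref{cont}, it is analytic in $m$ near $0$, with value $[\tg,g(d\tau)]$ at $0$.

For sufficiently divisible $m$, the forms $G_m$ and $g_{m,\alpha}$ are specialisations of ordinary families. By Hida's control theorem the functionals $c_d$ are meromorphic in $m$. In particular there is an analytic function $C\ne0$ such that the $C(m)c_d$ take integral values on ordinary forms with integral $q$-expansion. So $L_p$ is meromorphic near $k=1$.

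Hypotheses C--C$'$ say that the $g_\alpha(d\tau)$ span the cuspidal generalised eigenspace of $g_\alpha$. By Nakayama's lemma, their families then form a basis of the corresponding summand near $m=0$. In that case the $c_d$ are analytic at $0$, and $L_p(1)$ equals \eqref{iterated}, as in \cite[Proposition 2.6]{DLR}.

Put
\[
J_m=\iota(p^n)\,\bigl\langle\alpha_m^n\,\tg_m(p^n\tau),\ \delta^{m-1}\tf\cdot\hh\bigr\rangle .
\]

\begin{proposition}\label{reduce}
If $J=\lim(4\pi\varpi)^{2m}J_m$ exists, then $(4\pi\varpi)^{2m}\langle g_m,g_m\rangle L_p(2m+1)\to J$. Consequently $I_p=J/\langle g,g\rangle_p$ under Assumption \ref{ass}. If the assumption fails and $J\ne0$, then $L_p$ has a pole at $1$.
\end{proposition}

\begin{proof}
We have $d^{m-1}\tf-d^{m-1}\tf^{[p]}=O(p^m)$, while $|C(m)|_p^{-1}$ grows at most polynomially in $m$. Omitting the depletion therefore changes $L_p(2m+1)$ by $o(1)$. It replaces $G_m$ by $e_{\ord}G$, where $G$ is the holomorphic projection of $\delta^{m-1}\tf\cdot\hh$ \cite[Proposition 2.8]{DR}. We may replace $G$ by its $g_m$-isotypic part, which has level $Np^n$.

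If $n=0$, we get $J_m/((1-\beta_m/\alpha_m)\langle g_m,g_m\rangle)$, since $e_{\ord}g_m=g_{m,\alpha}/(1-\beta_m/\alpha_m)$.

If $n\ge1$, then $U_p^{n-1}G$ has level $Np$, so
\[
(U_p-\beta_m)U_p^{n-1}G=(\alpha_m-\beta_m)\alpha_m^{n-1}e_{\ord}G .
\]
Pair this with $\tg_m$, using
\[
\langle F_1,U_pF_2\rangle=p^k\langle F_1(p\tau),F_2\rangle,\qquad
\langle\tg_m,g_{m,\alpha}(d\tau)\rangle=\frac{p-\beta_m/\alpha_m}{p+1}\,\langle\tg_m,g_m(d\tau)\rangle .
\]
The term $\langle\tg_m(p^{n-1}\tau),G\rangle$ vanishes, because $\tf$ has trace zero to level $Np^{n-1}$. As $\bar\alpha_m=p^{2m}/\alpha_m$, we get
\[
J_m\big/\bigl((1-\tfrac{\beta_m}{\alpha_m})(1-\tfrac{\beta_m}{p\alpha_m})\langle g_m,g_m\rangle\bigr).
\]
In both cases the extra factors tend to $1$. Now apply Proposition \ref{pet}.
\end{proof}

\subsection{Eisenstein series and Rankin's method}
Let $\chi_N$ be $\chi_K$ viewed modulo $N$. As in \cite{CR1}, put
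\begin{equation}\label{Eis}
\tilde E_{k,N}(\tau,s)=\sideset{}{'}\sum_{(a,b)\in\Z^2}\frac{\chi_N(b)\,(\mathrm{Im}\,\tau)^s}{(aN\tau+b)^k|aN\tau+b|^{2s}},\qquad E_{1,N}=\frac N{4\pi\sqrt D}\,\tilde E_{1,N}(\tau,0).
\end{equation}
Then $E_{1,D}$ is the theta series of the trivial character, and $E_{1,N}$ is a test vector for it.

\begin{proposition}\label{rankin}
Let $\psi_h=1$, $\psi=\psi_g$ and $\hh=E_{1,N}$. Then
\[
(4\pi)^{2m}J_m=\epsilon_{p^n}\Bigl(\frac{p^m}{\alpha_m}\Bigr)^n\frac{N\,\cR_m}{\iota(N)}\cdot\frac{m!\,(m-1)!}{2\pi\sqrt D}\,L(E/K,\psi\xi_m,1),
\]
where $\cR_m\to\cR(\tf,\tg)$.
\end{proposition}

\begin{proof}
Put $N'=Np^n$. Integration by parts moves $\delta^{m-1}$ from $\tf$ to the Eisenstein series, and
\[
(-\delta)^{m-1}\tilde E_{1,N'}(\tau,0)=(4\pi)^{1-m}(m-1)!\,\tilde E_{2m-1,N'}(\tau,1-m).
\]
Unfolding gives, by analytic continuation,
\[
\iota(N')\,\langle\tg_m,\tf\,\tilde E_{2m-1,N'}(\cdot,1-m)\rangle=\frac{2\,m!}{(4\pi)^{m+1}}\,L(\chi_{N'},1)\sum_r\frac{a_r(\tf)\overline{a_r(\tg_m)}}{r^{m+1}} .
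\]
The product of the last two factors is $\cR_mL(E/K,\psi\xi_m,1)$. Here $\cR_m$ is defined like $\cR$, with $\psi\xi_m$, $\tg_m$ and $r^{m+1}$ in place of $\psi$, $\tg$ and $r$. It tends to $\cR$ by \eqref{cont}. Hence
\[
(4\pi)^{2m}\langle\tg_m,\delta^{m-1}\tf\cdot E_{1,N'}\rangle=\frac{N'\cR_m}{\iota(N')}\cdot\frac{m!\,(m-1)!}{2\pi\sqrt D}\,L(E/K,\psi\xi_m,1).
\]
This settles the case $n=0$.

If $n\ge1$, then $E_{1,N'}=p^n\hh(p^n\tau)-p^{n-1}\hh(p^{n-1}\tau)$, and the second term contributes nothing because $\tf$ is new at $p$. Apply the Atkin--Lehner operator at $p^n$ to all three forms. Since $\chi_K(p)=1$, this gives
\[
\langle\tg_m(p^n\tau),\delta^{m-1}\tf\cdot\hh\rangle=\epsilon_{p^n}\,p^{-nm-n}\,\langle\tg_m,\delta^{m-1}\tf\cdot E_{1,N'}\rangle,
\]
and the formula follows.
\end{proof}

\subsection{Central values and Heegner points}
The following statement combines the $p$-adic Waldspurger formula of \cite{BDP,LZZ} with the Gross--Zagier formula.

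\begin{proposition}\label{central}
Let $\psi$ be a ring class character unramified at $p$. Then
\[
\lim p^{mn}\varpi^{2m}\,m!\,(m-1)!\,L(E/K,\psi\xi_m,1)=\frac{2\pi}{\sqrt D}\,\fB(P)\,\cE_p(\psi(\wp))^2\log_\omega(P)\log_\omega(P^*)
\]
if $r(\psi)=1$ and $P\in E(\psi)$ is a non-zero Heegner point. If $r(\psi)\ne1$, the limit is $0$.
\end{proposition}

\begin{proof}
Twisting by $\xi_m$ preserves the root numbers at the finite places and reverses the one at infinity. So if $r(\psi)$ is even, all the central values vanish.

Let $r(\psi)$ be odd. The algebra $B$ prescribed by the finite root numbers is then indefinite; write it as in \S\ref{secLimit}. For a pure tensor $\phi\in\Pi^U_{\bar\Q}$, put
\[
W_m(\phi)=\int_{\hat K^\times/K^\times}\psi\xi_m(t)\,\partial^m\phi(1,t)\,dt .
\]
Let $A_m$ be the product over the finite primes $\ell$ of the local integrals
\[
\frac{L_\ell(\chi_K,1)\,L_\ell(\mathrm{ad}f,1)}{\zeta_\ell(2)\,L_\ell(E/K,\psi\xi_m,1)}\int_{K_\ell^\times/\Q_\ell^\times}\frac{(t\phi_\ell,\phi_\ell)}{(\phi_\ell,\phi_\ell)}\,\psi\xi_m(t)\,dt ,
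\]
almost all of which equal $1$. The formulas of Waldspurger and Gross--Zagier \cite[Theorems 1.4 and 1.2]{YZZ} read
\begin{align*}
|W_m(\phi)|^2&=C_0\,A_m\,L(E/K,\psi\xi_m,1)\cdot\frac1{\mu(X_U)}\int_{X_U}|\partial^m\phi|^2d\mu,\\
\hat h_K(P_\psi(\phi))&=C_0\,A_0\,L'(E/K,\psi,1)\cdot\frac{4\pi\deg\phi}{\mu(X_U)},
\end{align*}
with the same constant $C_0>0$, independent of $m$.

To match the normalisations, note that the constant in \cite[Theorem 1.2]{YZZ} is twice the one in Theorem 1.4. There the Petersson measure has mass $2$, the height is $\hat h_K/2$, and the volume of $X_U$ is $\mu(X_U)/2\pi$. In both formulas the archimedean factor of the central $L$-value cancels against the normalisation of the archimedean local integral.

By Tunnell--Saito we can choose $\phi$ with $A_0\ne0$. At a non-split $\ell$ the local factor does not depend on $m$. At a split $\ell$, the Kirillov model shows that it is a constant times the squared modulus of the Mellin transform of $\phi_\ell$ divided by the $L$-factor. This is a Laurent polynomial in $\xi_m(\fl)$, and it is a non-zero constant if $\phi_\ell$ is the new vector and $\psi$ is unramified at $\ell$. We may thus take $\phi$ fixed by $R_n^\times$, and then $A_m\to A_0$.

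Put $P=P_\psi(\phi)$ and $C_1=2C_0\Omega_E\deg\phi/\mu(X_U)$. By \eqref{norms},
\begin{equation}\label{ratio}
m!\,(m-1)!\,L(E/K,\psi\xi_m,1)=\frac{|W_m(\phi)|^2}{C_1A_m},\qquad\hat h_K(P)=C_1A_0\,\frac{2\pi L'(E/K,\psi,1)}{\Omega_E}.
\end{equation}
The integral $W_m$ is a finite sum over representatives with $t_p=1$. Proposition \ref{limit} gives
\[
\varpi^mW_m(\phi)\to\cE_p(\psi(\wp))\log_\omega P .
\]
By \eqref{recip}, \eqref{norms} and $jt=\bar tj$, we have $\overline{W_m(\phi)}=W_m(j\bar\phi)$ and $P^*=P_\psi(j\bar\phi)$. Since $jR_nj^{-1}=t_\wp^nR_nt_\wp^{-n}$, we can write $j\bar\phi=t_\wp^n\phi'$ with $\phi'$ fixed by $R_n^\times$. Then
\[
\overline{W_m(\phi)}=\psi\xi_m(\wp)^{-n}W_m(\phi'),\qquad P^*=\psi(\wp)^{-n}P_\psi(\phi').
\]
As $p^m/\xi_m(\wp)=\nu_m(\bar\wp)\to1$, we get
\[
p^{mn}\varpi^m\,\overline{W_m(\phi)}\to\cE_p(\psi(\wp))\log_\omega P^* .
\]
Substitute both limits in \eqref{ratio}. If $r(\psi)>1$, then $P=0$. If $r(\psi)=1$, then $1/(C_1A_0)=2\pi\fB(P)/\sqrt D$.
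\end{proof}

\subsection{Generating series and Shimizu's lift}\label{secZ}
Let $B=K+Kj$ be as in \S\ref{secShimura}. Let $a\in\Q_{>0}$, and let $\Phi$ be a Schwartz function on $\hat B$. Choose $U$ so small that $\Phi$ is bi-invariant under $U$ and $B_+^\times$ acts freely on $\D\times\hat B^\times/U$. Define a series of Hecke operators by
\[
\T=\sum_{b\in\hat B^\times/U}\Phi(b)\,q^{a\n(b)}\,b,\qquad\text{with coefficients in }\mathrm{End}(\Pi^U_\C).
\]
The proof below shows that $\T$ is a modular form of weight two on a congruence subgroup. Let $\tf^*$ be $\tf$ with conjugated coefficients. Let $(\phi_i)$ and $(\phi_i^\vee)$ be dual bases of $\Pi^U$ for the bilinear form $\deg(\ ,\ )$. Put
\begin{equation}\label{Xi}
S=\frac{\langle\tf^*,\T\rangle}{\langle f,f\rangle},\qquad\Xi(\Phi,a)=\frac{8\pi^2\langle f,f\rangle}{\Omega_E}\sum_iS\phi_i\otimes\phi_i^\vee\in\Pi_\C\otimes\Pi_\C .
\end{equation}
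Shrinking $U$ multiplies $\T$ and the degrees by the same index, so $\Xi$ does not depend on $U$. The definition gives
\begin{equation}\label{equiv}
\Xi\bigl(\Phi(b_1^{-1}\cdot\,b_2),\,a\,\n(b_2)/\n(b_1)\bigr)=(b_1\otimes b_2)\,\Xi(\Phi,a).
\end{equation}

If $\Phi$ is $L$-valued, then $\Xi$ is defined over $L$. Indeed, the projection of $\T$ to the span of the $f(d\tau)$ is defined over $L$, and the numbers $\langle f(d\tau),f(d'\tau)\rangle/\langle f,f\rangle$ are rational. The scalar in \eqref{Xi} is rational as well: it equals $\deg\phi_0/\iota(N_E)$ when $\phi_0^*\omega=2\pi if\,d\tau$.

Given two pairs $(\Phi^+,a)$ and $(\Phi^-,a')$ as in \S\ref{secTheta}, take $j^2=a'/a$ and $\Phi(x+yj)=\Phi^+(x)\Phi^-(y)$. Let
\[
Z_{\tf}\bigl((\Phi^+,a),(\Phi^-,a')\bigr)\in E(K^{\rm ab})\otimes E(K^{\rm ab})\otimes\C
\]
be the value of $\Xi(\Phi,a)$ at the point $(0,1)$ in both variables. By \eqref{equiv} and \eqref{recip},
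\begin{equation}\label{galois}
Z_{\tf}\bigl((t_1/t_2)\cdot s^+,\ (t_1/\bar t_2)\cdot s^-\bigr)=(\sigma_{t_1}^{-1}\otimes\sigma_{t_2}^{-1})\,Z_{\tf}(s^+,s^-).
\end{equation}
Acting by $\kappa\in K^\times$ on the second pair only replaces $j$ by $\kappa^{-1}j$. Acting on both pairs has no effect, by \eqref{galois}. So $Z_{\tf}$ is a bilinear map on $\cS\times\cS$. We define
\[
Z\bigl(\tf,g(d'\tau),h(d\tau)\bigr)=Z_{\tf}\bigl(s_{\psi_h}(d),s_{\bar\psi_g}(d')\bigr),
\]
and extend this linearly in $\hh$ and antilinearly in $\tg$.

\begin{proposition}\label{seesaw}
For $r\ge1$, the value of $(\partial^r\otimes\partial^r)\,\Xi(\Phi,a)$ at $(\gamma,b)=(1,1)$ in both variables is
\[
(4\pi)^{2r}a'^{\,r}\,\bigl\langle\theta_r(\bar\Phi^-,a'),\ \delta^{r-1}\tf\cdot\theta_0(\Phi^+,a)\bigr\rangle .
\]
\end{proposition}

\begin{proof}
Write $\mathsf y=\mathrm{Im}\,\tau$. For $v\in B$ and $x_i=(\gamma_i,b_i)\in\mathrm{SU}(1,1)\times\hat B^\times$, define $X,Y$ by
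\[
\sm XY{\bar Y}{\bar X}=\bigl(a\,\n(b_2)/\n(b_1)\bigr)^{1/2}\,\gamma_1^{-1}v\gamma_2 .
\]
Put $G=\exp2\pi i(|X|^2\tau-|Y|^2\bar\tau)$. For any Schwartz function $\Phi$, the Siegel theta series
\[
\vartheta_r(\tau;x_1,x_2)=\mathsf y^{2r+1}\sum_{v\in B}\Phi(b_1^{-1}vb_2)\,\bar Y^{2r}G
\]
has weight $-2r$ in $\tau$ for a congruence subgroup, and is left invariant under $B_+^\times\times B_+^\times$. Let $\Theta_r(x_1,x_2)$ be the integral of $\delta^{r-1}\tf\cdot\vartheta_r\,d\mu(\tau)$, normalised like the Petersson product. At the identity the kernel factors, and $(4\pi)^{2r}\Theta_r$ is the expression in the statement. We must show that $(4\pi)^{2r}\Theta_r=(\partial^r\otimes\partial^r)\Xi$.

\emph{Reduction to $r=1$.} In the two variables, $\partial$ acts as $\partial_1=-\bar Y\partial_X-\bar X\partial_Y$ and $\partial_2=X\partial_Y+\bar Y\partial_{\bar X}$. Therefore
\begin{align*}
\partial_1\partial_2(\mathsf y^{2r+1}\bar Y^{2r}G)&=4\pi\,\mathsf y^{2r+2}(1-4\pi\mathsf y|X|^2)\,\bar Y^{2r+2}G\\
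&=-(4\pi)^2\,\delta(\mathsf y^{2r+3}\bar Y^{2r+2}G),
\end{align*}
with $\delta$ taken in weight $-2r-2$. Integration by parts gives $\partial_1\partial_2\Theta_r=(4\pi)^2\Theta_{r+1}$.

\emph{The case $r=1$.} The ad\`elic form attached to $\tf$ is fixed by $\sm100{\hat\Z^\times}$. Hence $\Theta_1$ is, up to a constant, its ad\`elic theta lift to $B^\times\times B^\times$. By Shimizu's theorem \cite{Sh,HK}, this lift lies in the tensor square of the Jacquet--Langlands transfer of $f$. It has the lowest weight $(2,2)$, so $(4\pi)^2\Theta_1=(\partial^1\otimes\partial^1)\Xi'$ for some $\Xi'\in\Pi^U_\C\otimes\Pi_\C^U$. We claim that, for $\phi\in\Pi^U$,
\begin{equation}\label{unfold}
\int_{X_U}\vartheta_1(\tau;x_1,x_2)\,\overline{\partial^1\phi(x_2)}\,d\mu(x_2)=\mathsf y^2\sum_{b\in\hat B^\times/U}\Phi(b)\,\partial^1\phi(\gamma_1,b_1b)\;\overline{q^{a\n(b)}} .
\end{equation}

The term $v=0$ vanishes. A non-zero $v$ of norm zero has a unipotent stabiliser, and its orbit contributes $0$ because $\phi^*\omega$ is cuspidal. The remaining $v$ form two free orbits, $B_+^\times$ and $jB_+^\times$. Each unfolds to a sum over $b=b_1^{-1}vb_2\in\hat B^\times/U$ of integrals over $\D$.

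Put $\lambda=a\n(b)$. After a translation of $\gamma_2$, the matrix $\sm XY{\bar Y}{\bar X}$ is $\sqrt\lambda\,\gamma$ for the first orbit and $\sqrt\lambda\sm0110\gamma$ for the second, with $\gamma\in\mathrm{SU}(1,1)$. Let $z=\gamma(0)$, let $\rho$ be its hyperbolic distance from $0$, and let $F(z)dz$ be the translated differential $\phi^*\omega$. Then
\[
G=\exp(\pm2\pi i\lambda\,\mathrm{Re}\,\tau-2\pi\lambda\mathsf y\cosh\rho),
\]
with the sign $+$ for the first orbit. The factor $\bar Y^2\,\overline{\partial^1\phi}$ equals $\lambda\,\overline{z^2F(z)}$ for the first orbit and $\lambda\,\overline{F(z)}$ for the second. By the mean value property, the first integral is $0$. The second is
\[
\lambda\,\overline{F(0)}\,e^{-2\pi i\lambda\mathrm{Re}\,\tau}\int_0^\infty e^{-2\pi\lambda\mathsf y\cosh\rho}\,2\pi\sinh\rho\,d\rho=\mathsf y^{-1}\,\overline{F(0)}\;\overline{q^\lambda}.
\]
Here $F(0)=\partial^1\phi(\bar\gamma_1,j^{-1}b_1b)$, whose conjugate is $\partial^1\phi(\gamma_1,b_1b)$ by \eqref{norms}. This proves \eqref{unfold}. It also proves that $\T$ is modular, since its coefficients have polynomial growth.

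Now integrate \eqref{unfold} against $\tf$. Write $\Xi'=\sum\phi_i'\otimes\phi_i^\vee$ and take $\phi=\phi_i$. By \eqref{norms} we find $2\Omega_E\,\phi_i'=(4\pi)^2\langle f,f\rangle\,S\phi_i$. Thus $\Xi'=\Xi$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmA}]
Propositions \ref{rankin} and \ref{central} compute $J=\lim(4\pi\varpi)^{2m}J_m$; note that $\alpha_m^{-1}\to\alpha^{-1}=\beta$. Proposition \ref{reduce} then gives the formula and the vanishing statement.

For the newforms $f$ and $g$, the sum in $\cR$ is a product over $\ell\mid N$. Each factor is a rational function with numerator $1-x\ell^{-2}$, where $x$ is the product of the four Hecke roots of $f$ and $\bar g$ at $\ell$. Since $|x|\le\ell$, we get $\cR(f,g)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The tensor $Z$ is defined over $L$, and \eqref{galois} places it in $E(\psi_1)\otimes E(\psi_2)$. Projecting each of its summands to this space, we see that $Z$ is a sum of tensors $P_{\psi_1}(\phi)\otimes P_{\psi_2}(\phi')$. So it vanishes unless $r(\psi_1)=r(\psi_2)=1$.

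Expand $\hh$ and $\tg_m$ as in \eqref{gm}, using representatives with $t_p=1$. The form $\alpha_m^n\tg_m(p^n\tau)$ is the part of the theta series coming from ideals divisible by $\bar\wp^{\,n}$. It is obtained by replacing the $p$-component of $\Phi_{\psi_g}$ with the characteristic function of $\bar\wp^{\,n}\cO_{K,p}$. In $\cS$, this replacement turns $s_{\psi_g}(d)$ into $\alpha^ns_{\psi_g}(p^nd)$.

Thus $J_m$ is a finite linear combination of the Petersson products in Proposition \ref{seesaw}, with $r=m$. In each of them $a$ and $a'$ are $p$-adic units, and $\Phi_p$ is the characteristic function of $R_n$. In particular $\Xi$ is fixed by $R_n^\times\times R_n^\times$. The coefficients depend on $m$ only through the numbers $\overline{\nu_m(t)}$. These tend to $1$, as does $a'^{\,m}$. Applying Proposition \ref{limit} in both variables, we obtain
\[
\lim(4\pi\varpi)^{2m}J_m=(\log_\omega\otimes\log_\omega)\bigl((\cE_p(\sigma_\wp)\otimes\cE_p(\sigma_\wp))\,Z(\tf,g^\sharp,\hh)\bigr).
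\]
Proposition \ref{reduce} completes the proof, and also gives Remark \ref{rem}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
(i) Under our hypotheses, \cite[Theorem 1.1]{CST} states that
\[
L'(E/K,\psi,1)=\frac{2^{2-\mu}\,\Omega_E\,\hat h_K(P_\psi)}{w_{c_\psi}^2\,c_\psi\sqrt D}.
\]
If $P_\psi=0$, then $r(\psi)\neq1$ and both sides of (i) vanish. Otherwise this formula evaluates $\fB(P_\psi)$. The complex conjugate of the Heegner point of $\fa$ is the Fricke transform of the Heegner point of $\bar\fa\fN$, so $P_\psi^*=\epsilon_{N_E}\psi(\bar\fN)P_\psi$. In this factor, the part at $p$ cancels $\epsilon_{p^n}\beta^n$. The part at $\ell\mid(N_E,D)$ is $-a_\ell(f)\psi(\fl)=1$. Now apply Theorem \ref{thmA}.

(ii) Put $\fM'=\fM\wp^n$ and $M'=Mp^n$. Then
\[
Z(f,g^\sharp,h)=\frac{\iota(M')}{w_K^2}\sum_{t,t'\in\Pic\,\cO_K}\frac{\psi_g(t')}{\psi_h(t)}\,Z_f\bigl(t\cdot(1_{\hat\cO_K},1),\ t'\cdot(1_{\bar\fM'\hat\cO_K},1)\bigr).
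\]
The algebra attached to $(t,t')$ is split exactly when $t$ and $t'$ lie in the same genus. The root numbers prescribe the split algebra, so the other pairs project to zero in $E(\psi_1)\otimes E(\psi_2)$. Let $e$ be the number of primes dividing $D$. Each pair in the same genus equals $(t_1/t_2,t_1/\bar t_2)$ in $2^{e-1}$ ways. By \eqref{equiv},
\[
Z(f,g^\sharp,h)=\frac{\iota(M')}{2^{e-1}w_K^2}\sum_{t_1,t_2}\psi_1(t_1)\psi_2(t_2)\;\Xi(1_{\hat R},1)\bigl((0,t_1),(0,t_2)\bigr).
\]
Here $R=\cO_K+\bar\fM'j$ with $j^2=1$. Since $D$ is odd, $R$ is the Eichler order of level $DM'$ in $\mathrm{End}_\Q(K)$ that preserves $\cO_K$ and $(\sqrt{-D}\,\fM')^{-1}$.

Let $D_1=D/(D,N_E)$. The space $\Pi^{\hat R^\times}$ has the basis $W_d\phi_0$, for $d\mid D_1$, where the $W_d$ are Atkin--Lehner involutions. The series $\T$, formed with $U=\hat R^\times$, is $f$-isotypic of level $DM'$ and has multiplicative coefficients. Let $\ell\mid D_1$, and let $\mathrm{Tr}$ be the trace to level prime to $\ell$. The coefficient of $q^\ell$ is a sum over $2\ell+1$ cosets, equal to
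\[
\mathrm{Tr}\,W_\ell+W_\ell\,\mathrm{Tr}-W_\ell=a_\ell(f)+\ell\,W_\ell .
\]
Therefore
\[
\T=\sum_{d\mid D_1}d\,f(d\tau)\,W_d,\qquad S=\prod_{\ell\mid D_1}\Bigl(1+\frac{a_\ell(f)}{\ell+1}W_\ell\Bigr).
\]
The Gram matrix of our basis is the matrix of $S$ times the degree of $\phi_0$ on $X_0(DM')$, and this degree is $8\pi^2\iota(DM')\langle f,f\rangle/\Omega_E$. Passing from $\hat R^\times$ to a subgroup without $-1$ introduces a factor $2$. Thus
\[
\Xi(1_{\hat R},1)=\frac2{\iota(DM')}\sum_{d\mid D_1}W_d\phi_0\otimes W_d\phi_0 .
\]
The involution $W_\ell$ acts on our CM points through $\fl$, and $\psi_1\psi_2(\fl)=1$. So the $2^{e-\mu}$ terms contribute equally, and
\[
Z(f,g^\sharp,h)=\frac{2^{2-\mu}}{w_K^2\,\iota(D)}\,P_{\psi_1}\otimes P_{\psi_2}.
\]
Now apply Theorem \ref{thmB}, with $\langle g,g\rangle_p=2h_K\cK_p(\eta)/(w_K^2\iota(D))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
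The vanishing is part of Theorem \ref{thmB}, so let $r(\psi_1)=r(\psi_2)=1$. By \cite[Theorem 3.2]{Ne}, a non-zero Heegner point spans $E(\psi_i)$, unless $E$ has complex multiplication by a subfield of the field cut out by $\psi_i$. That exception is excluded, since this field is unramified at the primes dividing $N_E$.

We may assume that $\log_\omega(P_1)\log_\omega(P_2)\ne0$. The polynomial $\cE_p$ has no roots on the unit circle. By Theorem \ref{thmB} and linearity, it is enough to find test vectors of level $N$, with any complex coefficients, for which $\lim(4\pi\varpi)^{2m}J_m\neq0$.

\emph{Non-vanishing after a twist.} Both $\psi_1$ and $\psi_2$ prescribe the algebra $B$ that is ramified at the inert primes dividing $N_E$ to an odd power. Hence $P_{\psi_1}\otimes P_{\psi_2}$ is non-zero on the vectors of $\Pi_\C\otimes\Pi_\C$ fixed by $R_0^\times\times R_0^\times$.

Take $\tf=f$, and consider the span of the $\Xi(\Phi,a)$ with $\Phi_p=1_{R_0}$ and $a$ a $p$-adic unit. By \eqref{equiv}, it is stable under the prime-to-$p$ part of $\hat B^\times\times\hat B^\times$. To see that it is non-zero, take $a=1$. Let $\Phi$ be the characteristic function of a small open subgroup of $B_\ell^\times$ for $\ell\mid N$, and of a maximal order for $\ell\nmid N$. Then $\T=\sum_{(r,N)=1}a_r(f)q^r$, and $S\ne0$ by Rankin's formula. By irreducibility, the span contains every vector fixed by $R_0^\times\times R_0^\times$.

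So some $Z_f(s^+,s^-)$ has a non-zero $(\psi_1,\psi_2)$-component. We may take $s^+$ and $s^-$ to be eigenvectors for $\hat K^\times$. By \eqref{galois}, their characters are $\psi_h\lambda$ and $\overline{\psi_g\lambda}$ with $\lambda=\lambda'$. Thus $\lambda$ is the base change of a Dirichlet character $\chi$, which is unramified at $p$. By \S\ref{secTheta}, we may take $s^+$ and $s^-$ of the form $s_\psi(d)$ with $d$ a $p$-adic unit. After rescaling $\tau$, we obtain test vectors for $(f,g\otimes\chi,h\otimes\chi)$, of some level prime to $p$, whose periods $J_m'$ satisfy $\lim(4\pi\varpi)^{2m}J_m'\ne0$.

\emph{Removing the twist and lowering the level.} The two twists cancel in the period integral. So $J_m'$ and the periods $J_m$ of level $N$ are values of one invariant trilinear form on the representations generated by $f$, $\bar g_m$ and $h$, with the same archimedean vectors. At each prime $\ell$, such a form is unique up to a scalar \cite{Pr}.

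At $\ell\nmid N_E$ the representation of $f$ is an unramified principal series, and at $\ell\mid N_E$ that of $h$ is. The local form is therefore the Rankin--Selberg integral of a section of this principal series against Whittaker functions of the other two representations. It converges absolutely, as all three are tempered.

Let $K_0\subset\mathrm{GL}_2(\Z_\ell)$ be the group of matrices that are upper triangular modulo $N$. Take the two new Whittaker functions, and the $K_0$-invariant section supported on the product of the Borel subgroup and $K_0$. The integral is then a non-zero multiple of the local Rankin series of the two newforms. It is non-zero for all $m\ge0$, by the argument used for $\cR(f,g)$.

These local vectors define test vectors of level $N$. For them $J_m'=\rho_mJ_m$, where $\rho_m$ is a finite product of quotients of local integrals. By \eqref{cont}, $\rho_m$ converges. Hence $\lim(4\pi\varpi)^{2m}J_m\ne0$.
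\end{proof}

\end{document}
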